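\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\title[Relative asphericity and enlargeable submanifolds]{Relative asphericity and enlargeable submanifolds: an obstruction in all dimensions and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

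\begin{document}

\begin{abstract}
Let $X^n\subset Y^{n+k}$ be closed manifolds with $\pi_i(Y,X)=0$ for $i\ge2$. A theorem of S.~He says that an enlargeable $X$ obstructs positive scalar curvature (PSC) on $Y$ when $n+k\le7$ and $k=3$, or $k=4$ under a further hypothesis. We determine whether this holds for all $n$ and $k$. It does if $\pi_1(X)$ is normal in $\pi_1(Y)$; here we use the recent theorem that PSC manifolds are rationally inessential. In general it does not: we construct a PSC manifold which is aspherical relative to an enlargeable spin submanifold with trivial normal bundle. In particular, the relative aspherical conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold without positive scalar curvature (PSC) can prevent the ambient manifold from having a PSC metric, provided that it is suitably placed. In codimension one the relevant condition is incompressibility. In codimension two one also asks for surjectivity on $\pi_2$; see Gromov--Lawson \cite{GL83}, Hanke--Pape--Schick \cite{HPS15} and Cecchini--R\"ade--Zeidler \cite{CRZ23}. In higher codimension $k$, Engel \cite{Eng18} and Nitsche--Schick--Zeidler \cite{NSZ21} constructed transfer maps in group homology, assuming among other things that $\pi_2,\dots,\pi_{k-1}$ of the ambient manifold vanish. He \cite{He24} proposed to replace this vanishing by a relative condition. Manifolds are smooth throughout, and $X$ and $Y$ are closed and connected.

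\begin{definition}(\cite{He24})
Let $X^n\subset Y^{n+k}$ with $n,k\ge1$. Then $Y$ is \emph{aspherical relative to} $X$ if $\pi_i(Y,X)=0$ for all $i\ge2$, and \emph{weakly aspherical relative to} $X$ if this holds for $2\le i\le k$.
\end{definition}

The first condition says that $\pi_1(X)$ injects into $\pi_1(Y)$ and that the corresponding covering $\bar Y$ of $Y$ deformation retracts to $X$.

\begin{conj}\label{conj}(\cite[Conjecture 1.7]{He24})
Suppose that $Y$ is aspherical relative to $X$, that $X$ has trivial normal bundle, and that $n\ne4$. If $X$ has no PSC metric, then neither has $Y$.
\end{conj}

The strong form of the conjecture \cite[Conjecture 1.8]{He24} assumes only weak relative asphericity. Building on the proof of the aspherical conjecture up to dimension five \cite{CL24}\cite{Gro20}, He states the following main result.

\begin{theorem}\label{thm:He}(\cite[Theorem 1.9]{He24})
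Suppose that $Y$ is aspherical relative to an enlargeable $X$ with trivial normal bundle, and that $n+k\le7$. If $k=3$, or if $k=4$ and $\pi_2(X)\to H_2(X)$ is zero, then $Y$ has no PSC metric.
\end{theorem}

The absolute theory has since lost its dimension restrictions. Bi and Zhu \cite{BZ26} treat enlargeable manifolds in all dimensions without a spin assumption, and a preprint of OpenAI settles the aspherical conjecture. Call a closed oriented manifold $M$ \emph{rationally essential} if $[M]$ has nonzero image in $H_*(B\pi_1(M);\Q)$.

\begin{theorem}\label{thm:OAI}(\cite{OAI26})
A closed connected oriented manifold of dimension at least two which has a PSC metric is not rationally essential.
\end{theorem}

One would therefore expect Theorem \ref{thm:He} to hold for all $n$ and $k$. Our first result confirms this, with no hypothesis on the Hurewicz map or the normal bundle, under a finiteness condition. The condition is automatic when $\bar Y\to Y$ is a regular covering: take $N=\pi_1(X)$.

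\begin{theorem}\label{thmA}
Let $X^n\subset Y^{n+k}$ be oriented, with $Y$ aspherical relative to $X$. Suppose that $\pi_1(X)$ contains a normal subgroup $N$ of $\pi_1(Y)$ such that
\begin{equation}\label{eq:fin}
\dim H_q(\tilde X/N;\Q)<\infty\qquad\text{for } q\le k-1,
\end{equation}
where $\tilde X$ is the universal covering. If $X$ is rationally essential, then so is $Y$. By Theorem \ref{thm:OAI}, $Y$ then has no PSC metric.
\end{theorem}

Our main result is that the expectation fails without such a condition. Its proof does not use Theorem \ref{thm:OAI}.

\begin{theorem}\label{thmB}
There are closed stably parallelizable manifolds $X\subset Y$ such that

(1) $X$ has trivial normal bundle and $Y$ is aspherical relative to $X$;

(2) $X$ is enlargeable;

(3) $Y$ has a PSC metric.
\end{theorem}

An enlargeable spin manifold has no PSC metric \cite{GL83}. So Conjecture \ref{conj} is false, even for enlargeable submanifolds. Two much simpler examples show that, for regular coverings, one can neither weaken relative asphericity nor replace essentiality by the mere absence of PSC metrics.

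\begin{proposition}\label{propC}
(1) For $k\ge3$ and $n\ge2k$, the PSC manifold $\T^{n+1}\times S^{k-1}$ is weakly aspherical relative to a submanifold $X^n$ which has trivial normal bundle and maps to $\T^n$ with degree one.

(2) The PSC manifold $S^9\times\T^{10}$ is aspherical relative to a homotopy $9$-sphere which has trivial normal bundle and no PSC metric.
\end{proposition}

Part (1) disproves the strong conjecture in every codimension $k\ge3$. On the positive side, Theorem \ref{thmA} has the following consequences, in which $Y$ need not be orientable.

\begin{corollary}\label{cor1}
Suppose that $Y^{n+k}$ is aspherical relative to an enlargeable $X^n$ with trivial normal bundle. If $\pi_1(X)$ is normal in $\pi_1(Y)$, or if $\pi_q(X)\otimes\Q$ is finite dimensional for $2\le q\le k-1$, then $Y$ has no PSC metric.
\end{corollary}

\begin{corollary}\label{cor2}
Conjecture \ref{conj} holds in every codimension if $X$ is orientable, $n\le3$, and $\pi_1(X)$ is normal in $\pi_1(Y)$.
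\end{corollary}

\begin{remark}
Normality is not among the stated hypotheses of Theorem \ref{thm:He}. However, its proof moves chains in $\bar Y$ by deck transformations \cite[Lemma 2.4]{He24} and treats the preimage of $X$ as a union of copies of $X$ \cite[Section 4.1]{He24}. It is thus an argument for regular coverings, and for these Corollary \ref{cor1} removes all restrictions on $n$ and $k$. The dimension and codimension in Theorem \ref{thmB} are large. For $k=3,4$ we do not decide the cases in which no $N$ satisfies \eqref{eq:fin}.
\end{remark}

We now describe the proofs. Both theorems turn on whether the Thom class of $X$ in $H^k_c(\bar Y)$ comes from the cohomology of $\pi_1(Y)$. Under \eqref{eq:fin}, Poincar\'e duality and a spectral sequence show that it does. For the counterexample, we amalgamate groups of triangular polynomial automorphisms of $\SL_6\times\R^2$. Gluing the corresponding nilmanifolds, in the manner of Volodin \cite{Vol71}, gives a compact space with an infinite covering on which a congruence subgroup of $\SL_6(\Z)$ acts properly. A commutator computation produces an element of the amalgam which centralizes a maximal unipotent subgroup and yet moves the cusps. Two cusp cycles then become indistinguishable in the fundamental group, while a modular symbol still separates them in the covering. Davis's reflection trick and surgery turn this discrepancy into manifolds.

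Section 2 collects the tools, and Section 3 proves Theorem \ref{thmA}. Section 4 contains the commutator computation, and Section 5 proves Theorem \ref{thmB}. Proposition \ref{propC} is proved in Section 6 and the corollaries in Section 7.

\section{Preliminaries}

\subsection{Enlargeable manifolds}

\begin{definition}
A closed Riemannian manifold $X^n$ is \emph{enlargeable} if, for every $\epsilon>0$, some oriented covering of $X$ has an $\epsilon$-Lipschitz map to the unit sphere $S^n$ which is constant outside a compact set and has nonzero degree.
\end{definition}

Oriented enlargeable manifolds are rationally essential; see \cite{BH10}. To verify enlargeability, it suffices to find continuous maps with arbitrarily small oscillation on unit balls. Indeed, one can average such a map in $\R^{n+1}$, using the lift of a fixed partition of unity, and project back to $S^n$.

Let $\hat P$ be a covering of a finite complex $P$. Let $\Phi$ be a proper map $\hat P\to\R^j$, or a map $\hat P\to S^j$ which is constant outside a compact set. For $y\in H_j(P)$, we write $\deg(\Phi,y)$ for the degree of $\Phi$ on the full preimage of a cycle representing $y$. The next lemma uses a form of Gromov's relative hyperbolization \cite{Gro87}.

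\begin{lemma}\label{lem:P}
Let $C$ be a finite connected simplicial complex of dimension $j\ge2$. Let $\phi:\tilde C\to\R^j$ be a proper map with uniformly bounded oscillation on simplices. Then there is a finite connected complex $P\supset C$ such that

(1) $H_l(C)\to H_l(P)$ is zero for $0<l<j$;

(2) if $y\in H_j(C)$ and $\deg(\phi,y)\ne0$, then every closed connected oriented manifold with a map to $P\times\T^s$ representing $y\times[\T^s]$ is enlargeable.
\end{lemma}

\begin{proof}
Let $M$ be the barycentric subdivision of the $(j-1)$-skeleton of $C$, with vertex set $\mathcal V$. Let $\mathcal Z\subset[0,1]^{\mathcal V}$ be the union of the faces whose coordinate directions span a simplex of $M$. Every vertex link of $\mathcal Z$ is the flag complex $M$, so $\tilde{\mathcal Z}$ is a proper CAT(0) space \cite{Gro87}. Define $P$ by replacing a small cone neighbourhood of the vertex $0$ by the mapping cylinder of $M\to C$.

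Given a cycle $\sum a_\sigma\sigma$ in $M$ of positive degree, form the alternating sum of the images of $\sum a_\sigma[0,\frac12]^\sigma$ under the reflection group $(\Z/2)^{\mathcal V}$. This is a cycle in $\mathcal Z$ which near $0$ is the cone on the given cycle. Hence the given cycle bounds in $P$. This proves (1).

Pull back $\tilde{\mathcal Z}$ by the map $P\to\mathcal Z$ that collapses $C$, and call the result $P_1$. Fix a lift $v$ of $0$, and let $r:P_1\to[0,\infty)$ be the distance from $v$ measured in $\tilde{\mathcal Z}$. Let $\rho:P_1\to C$ be the identity on the copy of $C$ over $v$. At any other point, let $\rho$ be the initial direction, in $M\subset C$, of the geodesic from $v$. Then $r$ is proper, $\rho$ is continuous, and by angle comparison the oscillation of $\rho$ on a cell tends to zero as $r\to\infty$. Let $\hat P=\rho^*\tilde C$, with the induced map $\tilde\rho:\hat P\to\tilde C$. The map $(\tilde\rho,r)$ is proper, and $\phi\tilde\rho$ has uniformly bounded oscillation on cells.

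Given $\epsilon$, compose $\phi$ with a degree one map $\R^j\to S^j$ which is constant outside a compact set and has small Lipschitz constant. We obtain $h_1:\tilde C\to S^j$ such that $h_1\tilde\rho$ oscillates by less than $\epsilon$ on each cell. Since $\dim M<j$, the restriction of $h_1$ over $M$ has a compactly supported null-homotopy $h_t$, $1\le t\le2$. Extend it constantly in $t$ and put $\Phi=h_{r/r_0}\circ\tilde\rho$. This map is constant outside a compact set. As the homotopy is uniformly continuous, $\Phi$ oscillates by less than $\epsilon$ on each cell once $r_0$ is large.

The preimage of $C$ in $\hat P$ consists of $\tilde C$, on which $\Phi=h_1$, and of copies of $C$, on each of which $\Phi$ is constant. Thus $\deg(\Phi,y)=\deg(\phi,y)$. To get (2), take the smash product of $\Phi$ with a contracting degree one map $\R^s\to S^s$, pull back to the manifold, and choose a component of the covering on which the degree is nonzero.
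\end{proof}

\subsection{Reflection trick and surgery}

We use four standard results. Framings are stable framings.

\smallskip
(T1) \emph{Every finite aspherical complex is a retract of a closed parallelizable aspherical manifold.} This is Davis's reflection trick \cite{Dav83}, \cite[Chapter 11]{Dav08}. To see parallelizability, start from a regular neighbourhood in Euclidean space, with faces $\{\rho_i=0\}$. The reflected manifold is the regular level set $\{y_i^2=\rho_i(x)\text{ for all }i\}$. It is therefore stably parallelizable, and we multiply it by $S^1$.

\smallskip
(T2) \emph{Let $Y_0$ be a closed framed $d$-manifold, and let $W'$ be obtained from it by attaching finitely many cells of dimension at most $p\le d/2$. Then there is a framed cobordism $(W;Y_0,Y_1)$, with one handle for each cell, such that $W\simeq W'$ relative to $Y_0$. The inclusion $Y_1\to W$ is $(d-p)$-connected.} This is surgery below the middle dimension \cite[Chapter 1]{Wal99}.

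\smallskip
(T3) \emph{Consider a degree one normal map from a compact manifold of dimension at least $6$ to a connected finite Poincar\'e pair $(W,\partial_0W\sqcup\partial_1W)$. Suppose that it is a homotopy equivalence over $\partial_0W$, and that $\partial_1W$ is connected with $\pi_1(\partial_1W)\cong\pi_1(W)$. Then it is normally bordant, relative to $\partial_0W$, to a homotopy equivalence of pairs.} This is the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{Wal99}, in the version that ignores Whitehead torsion.

\smallskip
(T4) \emph{A closed connected spin manifold $M$ of dimension at least $5$ whose classifying map represents zero in $\Omega^{\rm Spin}_*(B\pi_1(M))$ has a PSC metric.} This is a case of the bordism theorem of Gromov--Lawson and Rosenberg; see \cite{RS01}.

\section{The Thom class and proof of Theorem \ref{thmA}}

Write $\Gamma=\pi_1(Y)$, $\pi=\pi_1(X)$, $\Lambda=\Gamma/N$ and $A=\Q[\Gamma/\pi]$. Then $A$ is a $\Lambda$-module. For any $\Q\Lambda$-module $M$, Poincar\'e duality and the equivalence $\bar Y\simeq X$ give
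\begin{equation}\label{eq:PD}
H^p(Y;M\otimes A)\cong H_{n+k-p}(\bar Y;M)\cong H_{n+k-p}(X;M).
\end{equation}
This group vanishes for $p<k$. Let $\tau\in H^k(Y;A)$ correspond to $[X]$. Related duality arguments for regular coverings can be found in \cite[Section 4.1]{Hil02}.

\begin{lemma}\label{lem:thom}
The class $\tau$ is pulled back from $H^k(\Lambda;A)$.
\end{lemma}

\begin{proof}
Let $Y_N=\tilde Y/N\simeq\tilde X/N$, and consider the Cartan--Leray spectral sequence
\[
E_2^{p,q}=H^p\big(\Lambda;\Hom(H_q(Y_N;\Q),M\otimes A)\big)\Longrightarrow H^{p+q}(Y;M\otimes A).
\]
By \eqref{eq:fin}, for $q\le k-1$ the coefficient module is $(H^q(Y_N;\Q)\otimes M)\otimes A$, which is again of the form $M'\otimes A$.

We claim that $H^p(\Lambda;M\otimes A)=0$ for all $M$ and all $p<k$. Assume this in degrees below $p$. The differentials into position $(p,0)$ start at positions $(p-r,r-1)$ with $2\le r\le p$, where the groups vanish by induction. Hence $E_2^{p,0}$ injects into the group \eqref{eq:PD}, which is zero. This proves the claim.

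Now take $M=\Q$. By the claim, $E_2^{p,k-p}=0$ for $0<p<k$. So it remains to show that $\tau$ restricts to zero on $Y_N$. This restriction is the homomorphism $H_k(Y_N;\Q)\to A$ given by the intersection numbers with the components of the preimage of $X$. These components are indexed by $\Gamma/\pi$, and each is a deformation retract of $Y_N$. There are at least two of them, since $X\not\simeq Y$. A cycle can thus be moved off any one component by deforming it into another, and all the intersection numbers vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $c:Y\to B\Gamma$ be the classifying map. By Lemma \ref{lem:thom}, $\tau=c^*\tau'$ for some $\tau'\in H^k(\Gamma;A)$. Then
\[
\tau'\cap c_*[Y]=c_*(\tau\cap[Y])\in H_n(\Gamma;A)=H_n(\pi;\Q)
\]
is the image of $[X]$. It is nonzero, and so $c_*[Y]\ne0$ in $H_{n+k}(\Gamma;\Q)$.
\end{proof}

\section{An amalgam of triangular groups}

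\subsection{Setting}

Consider the affine space of pairs $(x,z)$, where $x$ is a $6\times6$ matrix with rows $r_1,\dots,r_6$ and $z=(z_1,z_2)$. We call the eight symbols $r_i$, $z_s$ \emph{blocks}. Given an ordering $\prec$ of the blocks, a polynomial automorphism is \emph{triangular} if it has the form
\[
z_s\mapsto z_s+f_s,\qquad r_i\mapsto r_i+\sum_{r_l\prec r_i}f_{il}\,r_l,
\]
where the polynomials $f_s$ and $f_{il}$ involve only the entries of blocks preceding $z_s$ and $r_i$ respectively. Such maps preserve $\det x$. Automorphisms act on points from the right, and on polynomials from the left by substitution.

For each ordering, the triangular automorphisms whose components have integer coefficients form a group. Let $\mathcal G$ be the amalgam of these groups along their pairwise intersections. Thus the defining relations of $\mathcal G$ are the relations among automorphisms that are triangular for a \emph{common} ordering.

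Let $\alpha_i$ be the first entry of $r_i$, and let $\Z[\alpha]=\Z[\alpha_1,\dots,\alpha_6]$. Put
\[
w_{ab}=\alpha_br_a-\alpha_ar_b,\qquad w=w_{56}.
\]
We use the triangular maps
\[
u_{lm}:r_l\mapsto r_l+r_m,\qquad D_s(h):z_s\mapsto z_s+h,\qquad E^i_{ab}(f):r_i\mapsto r_i+fw_{ab}.
\]
Here $l\ne m$, $h\in\Z[\alpha]$, $i\notin\{a,b\}$, and $f\in\Z[\alpha,z]$ is free of $\alpha_i$. The first entry of $w_{ab}$ is zero, so $E^i_{ab}(f)$ fixes $\Z[\alpha]$.

\begin{proposition}\label{prop:theta}
There is an element $\theta\in\mathcal G$ which commutes, in $\mathcal G$, with $D_1(1)$, $D_2(1)$ and all $u_{lm}$ with $l<m$, and which acts by
\[
z\mapsto z,\qquad r_i\mapsto r_i+\alpha_6\alpha_iw\quad(i=1,\dots,6).
\]
\end{proposition}

The proof combines Smith's device of an auxiliary variable \cite{Smi89} with arguments familiar from Steinberg groups \cite{Mil71}\cite{vdK77}. We write ${}^ab=aba^{-1}$ and $[a,b]={}^ab\,b^{-1}$. Then $[a,bc]=[a,b]\,{}^b[a,c]$, and ${}^ab=cb$ is equivalent to ${}^ba=c^{-1}a$.

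\begin{lemma}\label{lem:last}
Let $t$ be a triangular map which changes only the block $y$, by adding $f$. Let $g\in\mathcal G$ be a product of triangular maps which neither change nor involve $y$. Then, in $\mathcal G$, ${}^gt$ is the triangular map that adds $gf$ to $y$.
\end{lemma}

\begin{proof}
Treat one factor of $g$ at a time, using an ordering in which $y$ is last.
\end{proof}

\begin{lemma}\label{lem:ex}
Suppose that elements of a group satisfy $[a_1,b_2]=[a_2,b_1]=[b_1,b_2]=1$, ${}^ua_1=a_2^{-1}a_1$ and ${}^ub_2=b_1b_2$. Then $[a_1,b_1]=[a_2,b_2]$.
\end{lemma}

\begin{proof}
Conjugating $[a_1,b_2]=1$ by $u$ shows that $a_2^{-1}a_1$ commutes with $b_1b_2$. Hence $[a_1,b_1]=[a_1,b_1b_2]=[a_2,b_2b_1]=[a_2,b_2]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:theta}}

All the identities below hold in $\mathcal G$.

\smallskip
\emph{Step 1: arbitrary coefficients.} Let $\{s,t\}=\{1,2\}$ and $f,h\in\Z[\alpha]$, with $f$ free of $\alpha_i$. Apply Lemma \ref{lem:ex} with $u:z_t\mapsto z_t+fz_s$; its hypotheses follow from Lemma \ref{lem:last}. We get
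\begin{equation}\label{eq:ex}
[D_s(h),E^i_{ab}(fz_s)]=[D_t(fh),E^i_{ab}(z_t)].
\end{equation}
So for \emph{every} $h\in\Z[\alpha]$ we may define
\[
E^i_{ab}(h)=[D_s(h),E^i_{ab}(z_s)],
\]
independently of $s$. This element acts by $r_i\mapsto r_i+hw_{ab}$. By Lemma \ref{lem:last}, it agrees with the earlier definition when $h$ is free of $\alpha_i$. By \eqref{eq:ex} with $f=-1$, we have $E^i_{ba}(h)=E^i_{ab}(-h)$. Writing $E^i_{ab}(h)$ with the variable $z_t$ and using Lemma \ref{lem:last}, we obtain two rules.

\smallskip
(R1) $E^i_{ab}(h)$ commutes with every $D_s(h')$. Consequently it is additive in $h$.

(R2) If $i\notin\{c,e\}$ and $l\notin\{a,b\}$, then $E^i_{ab}(h)$ commutes with $E^l_{ce}(fz_s)$ for $f\in\Z[\alpha]$ free of $\alpha_l$. Consequently it commutes with every $E^l_{ce}(h')$.
\smallskip

Next we have the following conjugation formulas, where $\delta_{mi}$ is the Kronecker symbol:
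\begin{align}
{}^gE^i_{ab}(h)&=E^i_{ab}(gh)\,E^i_{cb}(gh)&&\text{for } g=u_{ac},\ c\ne i,\label{c1}\\
{}^gE^i_{ab}(h)&=E^i_{ab}(gh)\,E^l_{ab}(-\delta_{mi}\,gh)&&\text{for } g=u_{lm},\ l\notin\{a,b\},\label{c2}\\
{}^gE^i_{ab}(h)&=E^i_{ab}(h)\,E^i_{ce}(-\alpha_ah)&&\text{for } g=E^b_{ce}(1),\ i\notin\{c,e\},\label{c3}\\
{}^gE^i_{ab}(h)&=E^i_{ab}(h)\,E^l_{ab}(\pm\alpha_ch)&&\text{for } g=E^l_{ci}(\pm1),\ l\notin\{a,b\}.\label{c4}
\end{align}
Indeed, with $z_1$ in place of $h$, each of them is a relation in a single triangular group. Substitute that relation into ${}^gE^i_{ab}(h)=[D_1(gh),{}^gE^i_{ab}(z_1)]$, expand the commutator, and use \eqref{eq:ex} and (R2).

\smallskip
\emph{Step 2: the last two rows.} From now on $a,b,c,e$ denote distinct elements of $I=\{1,2,3,4\}$. Put
\[
F^a(h)=E^a_{56}(h),\qquad G_{ab}(h)=E^5_{ab}(h\alpha_5)\,E^6_{ab}(h\alpha_6).
\]
By (R2), the $F$'s commute with each other, and so do the $G$'s. Moreover, $F^c(1)$ commutes with $G_{ab}(h)$, because the two correction terms $E^c_{ab}(\mp\alpha_5\alpha_6h)$ from \eqref{c4} cancel. For $u=u_{ac}$, formulas \eqref{c2} and \eqref{c1} give
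\[
{}^uF^c(1)=F^a(1)^{-1}F^c(1),\qquad {}^uG_{ab}(1)=G_{cb}(1)G_{ab}(1).
\]
By Lemma \ref{lem:ex}, the element
\[
J_b=[F^a(1),G_{ab}(1)]
\]
is independent of $a\ne b$. It acts by $r_i\mapsto r_i+\alpha_b\alpha_iw$ for $i=5,6$, and it fixes $w$ and the other blocks. We need three of its properties.

\smallskip
(i) \emph{$J_b$ commutes with $F^c(h)$.} Written with the index $a$, it does not involve $r_c$. So it commutes with $F^c(z_2)$ by Lemma \ref{lem:last}, and with $D_2(h)$ by (R1).

(ii) \emph{$[J_b,J_c]=1$ and ${}^{u_{bc}}J_b=J_bJ_c$.} The element $J_c=[F^e(1),G_{ec}(1)]$ commutes with $F^a(1)$ and with $G_{ab}(1)$, hence with $J_b$. It also follows that
\[
{}^{u_{bc}}J_b=[F^a(1),G_{ab}(1)G_{ac}(1)]=J_bJ_c .
\]

(iii) \emph{$J_b$ commutes with $F^b(\alpha_ch)$.} Let $g=E^b_{ce}(1)$. It commutes with $F^a(1)$, and \eqref{c3} gives ${}^gG_{ab}(1)=G_{ab}(1)G_{ce}(-\alpha_a)$. The last factor commutes with $F^a(1)$, so $g$ commutes with $J_b$. By (i), $J_b$ then commutes with both $F^e(h)$ and ${}^gF^e(h)$. The latter equals $F^e(h)F^b(\alpha_ch)$ by \eqref{c4}.

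\smallskip
\emph{Step 3: all rows.} Put
\[
\Xi_b=\prod_{i\in I}F^i(\alpha_b\alpha_i),\qquad\Theta_b=J_b\,\Xi_b .
\]
Then $\Theta_b$ acts by $r_i\mapsto r_i+\alpha_b\alpha_iw$ for all $i$. By (i) and (iii), $J_b$ commutes with $\Xi_c$. By \eqref{c2}, ${}^{u_{bc}}\Xi_b=\Xi_b\Xi_c$. Together with (ii), this gives
\begin{equation}\label{eq:Theta}
[\Theta_b,\Theta_c]=1,\qquad{}^{u_{bc}}\Theta_b=\Theta_b\Theta_c .
\end{equation}

We claim that $\Theta_b$ commutes with $u=u_{lm}$ whenever $l\in I\setminus\{b\}$. Write $J_b$ with an index $a\ne l$, so that Lemma \ref{lem:last} computes ${}^{J_b}u$, and use \eqref{c2} for $\Xi_b$. If $m\in I$, then $u$ commutes with both $J_b$ and $\Xi_b$. If $m\in\{5,6\}$, then
\[
{}^uJ_b=F^l(-\alpha_b\alpha_m)J_b,\qquad{}^u\Xi_b=F^l(\alpha_b\alpha_m)\Xi_b,
\]
and the extra factors cancel by (i). This proves the claim. Also, $u_{56}$ commutes with $F^a(1)$ and $\Xi_b$ by \eqref{c1}, since $w_{66}=0$, and with $G_{ab}(1)$ by \eqref{c2}. Hence it commutes with $\Theta_b$.

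Finally, apply Lemma \ref{lem:ex} to $u=u_{bc}$, $a_1=u_{c6}$, $a_2=u_{b6}$, $b_1=\Theta_c$ and $b_2=\Theta_b$, using the claim and \eqref{eq:Theta}. It shows that
\[
\theta=[u_{b6},\Theta_b]
\]
is independent of $b\in I$. Given $l<m$, choose $b\notin\{l,m\}$. Then $u_{lm}$ commutes with $u_{b6}$ and $\Theta_b$, and so with $\theta$. By (R1), $D_1(1)$ and $D_2(1)$ commute with $\theta$ as well. Since ${}^{u_{b6}}\Theta_b$ acts by $r_i\mapsto r_i+(\alpha_b+\alpha_6)\alpha_iw$, the action of $\theta$ is as stated. \qed

\section{The counterexample and proof of Theorem \ref{thmB}}

\subsection{Two cusps}

Let $U\subset\SL_6(\R)$ be the group of upper unitriangular matrices; it has dimension $15$. Let $\mathcal S=\mathrm{SO}(6)\backslash\SL_6(\R)$, with base point $o$. The diagonal flat is totally geodesic, so each point of $\mathcal S$ can be written uniquely as $oe^\xi e^h$, where $\xi$ is symmetric with zero diagonal and $h$ is diagonal and traceless. Define
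\[
\phi:\mathcal S\to\R^{15},\qquad\phi(oe^\xi e^h)=\frac{\xi}{\sqrt{1+|\xi|}} .
\]
Its zero set is the flat which underlies the modular symbols of \cite{AR79}.

\begin{lemma}\label{lem:phi}
The map $\phi$ is Lipschitz, and $\gamma\mapsto\phi(o\gamma)$ is proper on $\SL_6(\Z)$.
\end{lemma}

\begin{proof}
Put $\lambda=\operatorname{ad}\xi$. A variation $(\eta,v)$ of $(\xi,h)$ gives the tangent vector $\zeta=\frac{\sinh\lambda}{\lambda}\eta+(\cosh\lambda)v$, after translation to $o$. We have $v\perp\eta$ and $(\cosh\lambda)^{-2}\le\frac{\tanh\lambda}{\lambda}$. Therefore
\[
\big\langle\tfrac{\tanh\lambda}{\lambda}\eta,\eta\big\rangle=\big\langle\zeta,(\cosh\lambda)^{-1}\eta\big\rangle\le|\zeta|\,\big\langle\tfrac{\tanh\lambda}{\lambda}\eta,\eta\big\rangle^{1/2}.
\]
Since $\frac{\tanh\lambda}{\lambda}\ge(1+2|\xi|)^{-1}$, we get $|\eta|\le\sqrt{1+2|\xi|}\,|\zeta|$. So $\phi$ is Lipschitz.

Suppose that $o\gamma=oe^\xi e^h$ with $\xi$ bounded. The columns of $\gamma$ have length at least one, so the entries of $h$ are bounded below. As $h$ is traceless, it is bounded. Hence $\gamma$ lies in a finite set.
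\end{proof}

The set $U\cdot\SL_6(\Z)$ is compact modulo $\SL_6(\Z)$, so $g\mapsto\phi(og)$ is proper on it. Let $\delta(x)$ be the degree of this map on the component $Ux$. Then $\delta$ is a finitely supported function on $U(\Z)\backslash\SL_6(\Z)$.

Let $x_0\in\SL_6(\Z)$ be a signed permutation matrix with $\alpha_6\ne0$. It normalizes the diagonal group, so $\delta(x_0)=\pm1$ by the Iwasawa decomposition. The last row of $x_0\theta^m$ is $r_6+m\alpha_6^2w$, and $w\ne0$. Hence the cosets $U(\Z)\,(x_0\theta^m)$ are all distinct. Replacing $\theta$ by a power, we may assume that $x_1=x_0\theta$ satisfies $\delta(x_1)=0$.

Choose $\ell\ge3$ so that the coset of $x_1$ and the cosets in the support of $\delta$ remain distinct modulo $\ell$. Let $R\subset\SL_6(\Z)$ be the principal congruence subgroup of level $\ell$. It has a finite simplicial classifying space $C$ of dimension $15$ \cite{Ash84}. Composing $\phi$ with an equivariant map $\tilde C\to\mathcal S$ gives a map as in Lemma \ref{lem:P}, which we still call $\phi$. We fix the complex $P\supset C$ of that lemma.

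The nilmanifolds $\Sigma_i=Ux_iR/R$ come with $R$-coverings, so they define classes in $H_{15}(C)$. Any two equivariant maps $Ux_iR\to\mathcal S$ are at bounded distance from each other. By the choice of $\ell$, therefore,
\begin{equation}\label{eq:flux}
\deg(\phi,[\Sigma_0])=\pm1,\qquad\deg(\phi,[\Sigma_1])=0 .
\end{equation}

\subsection{A complex of nilmanifolds}

The proof of Proposition \ref{prop:theta} uses only finitely many triangular maps and relations. For each ordering $\sigma$, give the blocks increasing positive weights. Let $N_\sigma$ be the group of real $\sigma$-triangular maps that add to each block a term of smaller weighted degree. It is a unipotent algebraic group over $\Q$. Let the weights increase so fast that $N_\sigma$ contains all the $\sigma$-triangular maps that were used.

For a nonempty set $S$ of orderings, put $N_S=\bigcap_{\sigma\in S}N_\sigma$, and let $M_S=N_S(\Z)\backslash N_S$. This is a closed nilmanifold. Form the homotopy colimit
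\[
V=\bigcup_S\Delta^S\times M_S,
\]
glued by the natural maps $M_{S'}\to M_S$ for $S\subset S'$. By van Kampen's theorem, $\pi_1(V)$ is the amalgam of the groups $N_\sigma(\Z)$ along their pairwise intersections. So Proposition \ref{prop:theta} holds in $\pi_1(V)$.

The group $\pi_1(V)$ acts on $\SL_6(\Z)\times\Z^2$ and on its reduction modulo $\ell$. This gives coverings
\[
\hat V\longrightarrow V_\ell\longrightarrow V .
\]
Their points over $M_S$ are classes $[t,g]$ with $g\in N_S$, where $[t\nu,g]=[t,\nu g]$ for $\nu\in N_S(\Z)$. For $\gamma\in R$, the automorphism $(x,z)\mapsto(x\gamma,z)$ normalizes every $N_S$ and $N_S(\Z)$. Hence $R$ acts on $\hat V$ and $V_\ell$ by
\[
[t,g]\gamma=[t\gamma,\gamma^{-1}g\gamma].
\]
The group $\R^2$ of translations of $z$ acts by $[t,g]v=[t,gv]$, and this action commutes with $R$. The map
\[
\ev:\hat V\to\SL_6(\R)\times\R^2,\qquad[t,g]\mapsto tg,
\]
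is equivariant for both actions. Thus $\hat V=\hat V_0\times\R^2$, where $\hat V_0=\ev^{-1}(\SL_6(\R)\times0)$.

\begin{lemma}\label{lem:cocompact}
The action of $R$ on $\hat V_0$ is free and proper. The quotient is compact and has the homotopy type of a finite complex.
\end{lemma}

\begin{proof}
The action is free and proper because the action on $\SL_6(\R)$ is. Fix $S$, and let $H$ be the unipotent group of matrices $h$ such that $x\mapsto hx$ is triangular for all $\sigma\in S$. For $t=(x,z)\in\SL_6(\Z)\times\Z^2$ we have
\[
tN_S=Hx\times\R^2,\qquad tN_S(\Z)=H(\Z)x\times\Z^2 .
\]
The stabilizer $N_t\subset N_S$ of $t$ is a unipotent $\Q$-group, so $N_t(\Z)\backslash N_t$ is compact. It follows that $\ev$ exhibits the part of $\hat V_0$ over $M_S$ as a bundle with compact fibres over $H\cdot\SL_6(\Z)$. This base is compact modulo $R$. Hence $\hat V_0/R$ is a finite homotopy colimit of closed manifolds.
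\end{proof}

The loop $\theta$ lifts to a path in $V_\ell$ from $(x_0,0)$ to $(x_1,0)$. From now on, $V_\ell$ denotes the component containing these two points, which is $R$-invariant, and $\hat V$ and $\hat V_0$ denote the parts over it.

By (T1), there is a closed parallelizable aspherical manifold $B$ with a retraction $f:B\to C$. Thus $Q=\pi_1(B)$ contains $R$ and retracts onto it, with kernel $K$ say. Let $Q$ act on $V_\ell$ through the retraction, and put
\[
Z=(V_\ell\times\tilde B)/Q,\qquad\bar Z=(\hat V\times\tilde B)/R,\qquad\kappa=\dim B+2 .
\]
Then $Z$ is compact and connected, it has finite homotopy type, and $\bar Z\to Z$ is a covering. On the other hand, $\bar Z$ is a bundle over $\hat V_0/R$ whose fibre is the contractible $\kappa$-manifold $\R^2\times\tilde B$. Choose a section of this bundle. Since $B$ is parallelizable, a neighbourhood of the section is a product with $\R^\kappa$. Collapsing its complement gives a map
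\[
c:\bar Z\to S^\kappa=\R^\kappa\cup\{\infty\}
\]
which equals $\infty$ outside a compact set. The resulting class $\tau\in H^\kappa_c(\bar Z)$ generates the compactly supported cohomology of each fibre.

Let $D$ be a compact space of finite homotopy type with a map to $Z$. We write $\bar D$ for the pullback of $\bar Z$, and we pull back $c$ and $\tau$ as well. Call $D$ \emph{admissible} if $\bar D$ has finite homotopy type and
\begin{equation}\label{eq:adm}
\cup\,\tau:H^i(\bar D;\mathcal L)\longrightarrow H^{i+\kappa}_c(\bar D;\mathcal L)
\end{equation}
is an isomorphism for all $i$ and all local systems $\mathcal L$ on $\bar D$. By Lemma \ref{lem:cocompact} and the Leray spectral sequence, $Z$ is admissible. Admissibility is preserved by homotopy equivalences over $Z$. By Mayer--Vietoris, it is also preserved by double mapping cylinders and by products with finite complexes.

\subsection{A cycle which vanishes in group homology}

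Let $L$ be the group of maps $(x,z)\mapsto(ux,z+v)$ with $u\in U$ and $v\in\R^2$. It lies in $N_\sigma$ for an ordering $\sigma$ with $r_6\prec\dots\prec r_1$. By Proposition \ref{prop:theta}, $\theta$ centralizes $L(\Z)$ in $\pi_1(V)$. Let $L(\ell)$ be the congruence subgroup of level $\ell$, and let $A=L(\ell)\backslash L$. For $i=0,1$, define
\[
\iota_i:A\to V_\ell,\qquad g\mapsto[(x_i,0),g].
\]
The images are fixed pointwise by $R$, so we obtain maps $j_i:A\times B\to Z$.

The map $\ev$ identifies $\iota_i^*\hat V$ with $Ux_iR\times\R^2$. Hence $j_i^*\bar Z$ is a smooth bundle over $\Sigma_i$ with fibre $\R^2\times\tilde B$, and $A\times B$ is admissible for both maps $j_i$. After a homotopy, the zero set of $c$ in this bundle is a smooth section, cut out transversally. Its inclusion is a homotopy equivalence. The composite $\Sigma_i\to B\to C$ classifies the covering $Ux_iR\to\Sigma_i$, as in \eqref{eq:flux}.

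Regard $f$ as a map $A\times B\to P$, and let $*$ denote a constant map. Let $Y'$ be the disjoint union of four copies of the framed manifold $A\times B$, oriented and mapped to $Z\times P$ according to
\begin{equation}\label{eq:four}
(j_0,f)-(j_0,*)-(j_1,f)+(j_1,*).
\end{equation}

\begin{lemma}\label{lem:null}
The class of $Y'$ in $H_*(B\pi_1(Z)\times P;\Q)$ is zero.
\end{lemma}

\begin{proof}
Let $y_\beta$ be a homogeneous basis of $H_{>0}(C;\Q)$, with dual basis $y^\beta$, and put $m_\beta=f^*y^\beta\cap[B]$. The class in question is
\[
\sum_\beta\pm(j_{0*}-j_{1*})([A]\times m_\beta)\times y_\beta .
\]
By Lemma \ref{lem:P}(1), only the terms with $\deg y_\beta=15$ can contribute. For these, $y^\beta$ lifts to $H^{15}(C;\Q R)$, because $\dim C=15$. So $m_\beta$ comes from $H_*(B;\Q R)=H_*(\tilde B/K;\Q)$.

On $A\times\tilde B/K$, the map $j_i$ is the composite of $\iota_i\times\mathrm{id}$ with the covering $V_\ell\times\tilde B/K\to Z$. Since $\theta$ centralizes $L(\ell)$, the lift of $\theta$ to $V_\ell$ conjugates $\iota_{1*}$ to $\iota_{0*}$ on $\pi_1(A)$. Thus $\iota_0$ and $\iota_1$ are homotopic as maps to $B\pi_1(V_\ell)$, and the remaining terms vanish too.
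\end{proof}

Rationally, framed bordism is homology. After replacing $Y'$ by a positive multiple, we may therefore assume that it is framed null-bordant over $B\pi_1(Z\times P)$.

\subsection{Proof of Theorem \ref{thmB}}

Let $s$ be large and put $n=15+s$. Let $Y_0=Y'\times\T^s$, which has dimension $n+\kappa$. Let $\T^{(2)}$ be the $2$-skeleton of $\T^s$, and let $W'$ be the double mapping cylinder of
\[
Y_0\longleftarrow Y'\times\T^{(2)}\longrightarrow Z\times P\times\T^{(2)} .
\]
Then $W'$ is connected and admissible, and $W'\to Z\times P\times\T^s$ is an isomorphism on $\pi_1$. Up to homotopy, $W'$ is obtained from $Y_0$ by attaching finitely many cells whose dimensions are bounded independently of $s$. So for large $s$, (T2) gives a framed cobordism $(W;Y_0,Y_1)$ with $W\simeq W'$, in which $Y_1$ is connected and
\[
\pi_1(Y_1)=\pi_1(W)=\pi_1(Z\times P)\times\Z^s .
\]
Over the classifying space of this group, $Y_1$ is framed bordant to $Y_0$, and hence to zero. By (T4), \emph{$Y_1$ has a PSC metric}.

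We next show that $\bar Y_1$ has the homotopy type of a closed $n$-manifold. The space $\bar Z$ is connected because $j_0^*\bar Z$ is. Hence $\bar W$ and $\bar Y_1$ are connected, with the same fundamental group $\pi$. Make $c$ transverse to $0$ on $\bar W$. Then $\Omega=c^{-1}(0)$ is a compact framed $(n+1)$-manifold, and $[\Omega]=\tau\cap[\bar W]$. We may assume that its boundary $X_0$ in $\bar Y_0$ is the union of the copies of $\Sigma_i\times\T^s$ described above. Then $X_0\to\bar Y_0$ is a homotopy equivalence.

Both $W$ and $Y_0$ are admissible. Combining \eqref{eq:adm} with Poincar\'e duality for the noncompact manifold $\bar W$, we see that cap product with $[\Omega]$ gives isomorphisms
\begin{align*}
H^i(\bar W;\mathcal L)&\cong H_{n+1-i}(\bar W,\partial\bar W;\mathcal L),\\
H^i(\bar W,\bar Y_0;\mathcal L)&\cong H_{n+1-i}(\bar W,\bar Y_1;\mathcal L)
\end{align*}
for all $\mathcal L$. By the second, the $\Z\pi$-chain complex of $(\bar W,\bar Y_1)$ is equivalent to a finite free complex. The same then holds for $\bar Y_1$. As $\pi$ is finitely presented, $\bar Y_1$ has finite homotopy type \cite{Wal66}. Dualizing the second isomorphism interchanges $\bar Y_0$ and $\bar Y_1$. The first isomorphism and the five lemma then give $n$-dimensional duality for $\bar Y_1$.

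Thus $(\bar W,\partial\bar W)$ is a finite Poincar\'e pair of dimension $n+1$, and $\Omega\to\bar W$ is a degree one normal map for the trivial bundle. By (T3), we obtain a closed framed manifold $X^n$ and a homotopy equivalence $X\to\bar Y_1$, such that $X$ is bordant to $X_0$ in $\bar W$.

By \eqref{eq:four}, the class of $X$ in $H_n(P\times\T^s)$ is $y\times[\T^s]$, where $y$ is a nonzero multiple of $[\Sigma_0]\pm[\Sigma_1]$. By \eqref{eq:flux} and Lemma \ref{lem:P}(2), \emph{$X$ is enlargeable}.

Finally, let $Y=Y_1\times\T^{n}$. It is stably parallelizable and has a PSC metric. The map $X\to\bar Y_1\to Y_1\subset Y$ is injective on $\pi_1$ and bijective on all higher homotopy groups. Since $\dim Y>2n$, it is homotopic to an embedding. The normal bundle is stably trivial and has rank greater than $n$, so it is trivial. \qed

\section{Weak relative asphericity and exotic spheres}

\begin{proof}[Proof of Proposition \ref{propC}]
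(1) Let $M=\T^n\times S^{k-1}$ and $Y=M\times S^1$. Let $W'\subset M$ be the union of $\T^n\times\{\mathrm{pt}\}$ and the $k$-skeleton of the product cell structure. By (T2), there is a framed cobordism $(W;\T^n,X)$ with $W\simeq W'$. Since $n-k\ge k$, the composite $X\to W\to M$ is $k$-connected. The bordism also shows that $X\to\T^n$ has degree one.

Map $W$ to $M\times[0,1]\subset Y$, using as second component a function which vanishes only on $\T^n$. Arrange that the map is the standard embedding on a collar of $\T^n$. The framings extend the normal trivialization of this collar to a bundle isomorphism $TW\oplus\R^{k-1}\cong TY|_W$. By Hirsch's theorem \cite{Hir59}, the map can be $C^0$-approximated, relative to the collar, by an immersion with trivial normal bundle.

Now $W$ is a regular neighbourhood of the union of $\T^n$ and a complex of dimension at most $k$. Only $\T^n$ lies at height zero, and $2k<n+k$. So by general position we may assume that the immersion is injective on this union, and hence on a neighbourhood of it. Shrinking $W$ into that neighbourhood embeds $X$ in $Y$ with trivial normal bundle. As $X\to M$ is $k$-connected, $\pi_i(Y,X)=0$ for $2\le i\le k$.

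(2) Some homotopy $9$-sphere $\Sigma$ has no PSC metric \cite{Hit74}. A homotopy equivalence $\Sigma\to S^9$, followed by the inclusion into $S^9\times\T^{10}$, is homotopic to an embedding. Homotopy spheres are stably parallelizable \cite{KM63}. So the normal bundle is stably trivial of rank $10$, and hence trivial.
\end{proof}

\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $Y'$ be $Y$ if $Y$ is orientable, and its orientation covering otherwise. Let $X'$ be a component of the preimage of $X$. Since the normal bundle is trivial, $X'$ is $X$ or its orientation covering, according to whether $X$ is orientable or not. So $X'$ is enlargeable, and hence rationally essential. Moreover, $Y'$ is aspherical relative to $X'$.

In the first case, $\pi_1(X')=\pi_1(X)\cap\pi_1(Y')$ is normal, and we take $N=\pi_1(X')$. In the second case we take $N=1$, and \eqref{eq:fin} follows from Serre's finiteness theorem. By Theorem \ref{thmA}, $Y'$ has no PSC metric, and so neither has $Y$.
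\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
An orientable closed manifold of dimension one or two without PSC metrics is aspherical. In dimension three, it has an aspherical prime factor. Otherwise, by geometrization, it would be a connected sum of spherical space forms and copies of $S^2\times S^1$, and would have a PSC metric. In all cases $X$ is rationally essential. It lifts to the manifold $Y'$ of the previous proof, and Theorem \ref{thmA} applies with $N=\pi_1(X)$.
\end{proof}

\begin{thebibliography}{NSZ21}

\bibitem[Ash84]{Ash84} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. 51 (1984).

\bibitem[AR79]{AR79} A. Ash and L. Rudolph, \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. 55 (1979).

\bibitem[BZ26]{BZ26} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.

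\bibitem[BH10]{BH10} M. Brunnbauer and B. Hanke, \emph{Large and small group homology}, J. Topol. 3 (2010).

\bibitem[CRZ23]{CRZ23} S. Cecchini, D. R\"ade and R. Zeidler, \emph{Nonnegative scalar curvature on manifolds with at least two ends}, J. Topol. 16 (2023).

\bibitem[CL24]{CL24} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem[Dav83]{Dav83} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. 117 (1983).

\bibitem[Dav08]{Dav08} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Eng18]{Eng18} A. Engel, \emph{Wrong way maps in uniformly finite homology and homology of groups}, J. Homotopy Relat. Struct. 13 (2018).

\bibitem[Gro87]{Gro87} M. Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987.

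\bibitem[Gro20]{Gro20} M. Gromov, \emph{No metrics with positive scalar curvatures on aspherical 5-manifolds}, arXiv:2009.05332.

\bibitem[GL83]{GL83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).

\bibitem[HPS15]{HPS15} B. Hanke, D. Pape and T. Schick, \emph{Codimension two index obstructions to positive scalar curvature}, Ann. Inst. Fourier 65 (2015).

\bibitem[He24]{He24} S. He, \emph{Relative aspherical conjecture and higher codimensional obstruction to positive scalar curvature}, arXiv:2403.11957.

\bibitem[Hil02]{Hil02} J. A. Hillman, \emph{Four-manifolds, geometries and knots}, arXiv:math/0212142.

\bibitem[Hir59]{Hir59} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959).

\bibitem[Hit74]{Hit74} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974).

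\bibitem[vdK77]{vdK77} W. van der Kallen, \emph{Another presentation for Steinberg groups}, Indag. Math. 39 (1977).

\bibitem[KM63]{KM63} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963).

\bibitem[Mil71]{Mil71} J. Milnor, \emph{Introduction to algebraic K-theory}, Princeton University Press, 1971.

\bibitem[NSZ21]{NSZ21} M. Nitsche, T. Schick and R. Zeidler, \emph{Transfer maps in generalized group homology via submanifolds}, Doc. Math. 26 (2021).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem[RS01]{RS01} J. Rosenberg and S. Stolz, \emph{Metrics of positive scalar curvature and connections with surgery}, in: Surveys on surgery theory, Vol. 2, Princeton University Press, 2001.

\bibitem[Smi89]{Smi89} M. K. Smith, \emph{Stably tame automorphisms}, J. Pure Appl. Algebra 58 (1989).

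\bibitem[Vol71]{Vol71} I. A. Volodin, \emph{Algebraic K-theory as an extraordinary homology theory on the category of associative rings with a unit}, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

\bibitem[Wal66]{Wal66} C. T. C. Wall, \emph{Finiteness conditions for CW complexes II}, Proc. Roy. Soc. London Ser. A 295 (1966).

\bibitem[Wal99]{Wal99} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
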